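\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsthm,amsfonts,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand*{\la}{\lambda}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\GL}{\mathsf{GL}}
\newcommand*{\SL}{\mathsf{SL}}
\newcommand*{\SG}{\mathsf{S}}
\newcommand*{\Sym}{\mathrm{Sym}}
\newcommand*{\Kron}{\mathsf{Kron}}
\newcommand*{\ud}{\mathbf{u}}
\newcommand*{\rect}{\square}
\newcommand{\Weyl}[1]{\mathscr{V}_{#1}}
\newcommand{\Specht}[1]{\mathscr{S}_{#1}}

\begin{document}

\begin{frontmatter}

\title{Nonvanishing of rectangular Kronecker coefficients\\
by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of B\"urgisser, Christandl and
Ikenmeyer: if $\la$ is a partition of $\ell d$ with at most $d^2$ parts and
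$\rect$ is the rectangle with $d$ rows of length $\ell$, then the Kronecker
coefficient of $k\la,k\rect,k\rect$ is nonzero for some $k\ge 1$.
The proof compares the dimension of the space of $m$-tuples of $d\times d$
matrices with that of $\SL_m\times\SL_d\times\SL_d$.
It needs no quantum states, no asymptotic estimates and no finite generation
theorem, and it yields a stretching factor that depends on $d$ alone.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The Kronecker coefficient $g_{\la,\mu,\nu}$ counts how often the irreducible
representation of type $\la$ of a symmetric group appears in the tensor
product of those of types $\mu$ and $\nu$. In geometric complexity
theory~\cite{GCT1,GCT2,BLMW} one meets the case where $\mu$ and $\nu$ both
equal a rectangle $\rect=(\ell,\ldots,\ell)$ with $d$ rows.
This coefficient is zero when $\la$ has more than $d^2$ parts.
B\"urgisser, Christandl and Ikenmeyer~\cite[Theorem~1]{BCI} showed that no
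other condition on $\la$ survives stretching: if $\la$ has at most $d^2$
parts, then $g_{k\la,k\rect,k\rect}\ne0$ for some $k\ge1$.
We give a short algebraic proof of both parts of their theorem
(Theorem~\ref{th:main}). It also covers the symmetric Kronecker coefficients
(Corollary~\ref{co:sym} and Section~\ref{se:gct}).

The proof in~\cite{BCI} has three steps. A basis of maximally entangled
states gives a bipartite density operator with prescribed spectrum and
uniform marginals. The correspondence between spectra and Kronecker
coefficients~\cite{CM,Kly,CHM}, which rests on the estimation theorem of Keyl
and Werner~\cite{KW} or on the theory of the moment map, turns this operator
into a limit of normalized triples with nonzero coefficient. Finally, the limit
is attained because these triples form a rational polytope, a consequence of
the finite generation of an algebra of covariants.

Our proof uses none of these steps. By multiplying highest weight vectors we
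reduce to the case where $\la$ is a rectangle with $m$ rows, and by duality
to $m\le d^2/2$. We then need a single nonconstant polynomial in $m$ matrices
of size $d\times d$ that is invariant under $\SL_m\times\SL_d\times\SL_d$.
For $m=1$ the determinant will do, and for $m=2$ a discriminant. For $m\ge3$
an invariant exists simply because the group has smaller dimension than the
space on which it acts. We prove this last implication in full
(Lemma~\ref{le:dim}), from unique factorization of polynomials. The only
representation theory required is the textbook material in
Section~\ref{se:prelim}.

The individual ingredients are known. The closest earlier work is that of
Bryan, Reichstein and Van Raamsdonk~\cite{BRV}, who determined all tensor
formats that admit a nonconstant invariant of the product of the special
linear groups. Our Proposition~\ref{pr:rect} amounts to the format
$m\times d\times d$ of their theorem. Their proof uses castling, of which our
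duality step is an instance, followed by Elashvili's classification of generic
stabilizers and Popov's criterion for closed orbits. We need neither of these
two results. Lemma~\ref{le:dim} is classical, see
\cite[\S3, Proposition~1]{SK} and \cite[Corollary~3.3]{BRV}, and is usually
deduced from Rosenlicht's theorem~\cite{Ros}. Our proof of it combines Artin's
device of a shortest relation with the known idea of reading off invariants
from the equations of the graph of the action, cf.~\cite{Kem}. The semigroup
property of Kronecker coefficients is proved in~\cite{CHM}, and Ikenmeyer and
Panova~\cite{IP} apply it to partitions cut into rectangles and other pieces.
Tsanov and Staneva~\cite{TS} study, for general reductive subgroups, when every
highest weight has a multiple whose module contains an invariant.
What we add is the observation that the theorem of~\cite{BCI} comes down to a
dimension count, together with a self-contained derivation.

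\section{Preliminaries}\label{se:prelim}

\subsection{Kronecker coefficients and invariant vectors}

We write $\la\vdash_d n$ if $\la$ is a partition of $n$ with at most $d$
nonzero parts. Partitions are added and scaled componentwise, and
$m\times k$ is the partition with $m$ parts equal to $k$.
Let $\Specht{\la}$ be the irreducible $\SG_n$-module of type~$\la$.
Its multiplicities in $\Specht{\mu}\otimes\Specht{\nu}$ and in
$\Sym^2(\Specht{\mu})$ are the \emph{Kronecker coefficient} $g_{\la,\mu,\nu}$
and the \emph{symmetric Kronecker coefficient} $sg^\la_\mu$, respectively.
As in~\cite{BCI} we put
\[
\Kron(d^2,d,d):=\Big\{\tfrac1n(\la,\mu,\nu)\ \Big|\ n\ge1,\
\la\vdash_{d^2}n,\ \mu,\nu\vdash_d n,\ g_{\la,\mu,\nu}\ne0\Big\}.
\]

Throughout, we fix $d\ge1$ and set
\[
N:=d^2,\qquad E:=\C^{d\times d}=\C^d\otimes\C^d,\qquad H:=\SL_d\times\SL_d .
\]
A pair $(\alpha,\beta)\in H$ acts on $E$ by $X\mapsto\alpha X\beta^T$, a
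linear map of determinant one. For $\la\vdash_N n$ let
$\Weyl{\la}=\Weyl{\la}(E)$ be the irreducible $\GL(E)$-module of highest
weight $\la$. By Schur--Weyl duality, its restriction to $\GL_d\times\GL_d$ is
the direct sum of $g_{\la,\mu,\nu}$ copies of
$\Weyl{\mu}(\C^d)\otimes\Weyl{\nu}(\C^d)$, taken over all $\mu,\nu\vdash_d n$,
see~\cite[\S6.1]{FH}. The module $\Weyl{\mu}(\C^d)$ stays irreducible under
$\SL_d$, and it is trivial exactly when $\mu_1=\cdots=\mu_d$. Therefore
\begin{equation}\label{eq:kron}
g_{\la,\rect,\rect}=\dim\Weyl{\la}^{H}
\qquad\text{for $\la\vdash_N\ell d$ and $\rect=d\times\ell$.}
\end{equation}
We call a partition $\la$ with at most $N$ parts \emph{good} if
$\Weyl{\la}^H\ne0$. The empty partition is good. Since rational $H$-modules
are completely reducible, $\la$ is good if and only if
$(\Weyl{\la}^*)^H\ne0$.

\subsection{Highest weight vectors}

For a tuple of matrices $A=(A_1,\ldots,A_m)\in E^m$ and $b\in\GL_m$, let $Ab$
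be the tuple with entries $(Ab)_j=\sum_i b_{ij}A_i$. The group $\GL(E)$ acts on
all entries of a tuple simultaneously. Let $R_\la$ be the space of polynomial
functions $F\colon E^N\to\C$ such that
\[
F(Ab)=b_{11}^{\la_1}\cdots b_{NN}^{\la_N}\,F(A)
\qquad\text{for all upper triangular $b\in\GL_N$.}
\]
Cauchy's formula~\cite[\S5.6]{GW} states that
$\C[E^N]\simeq\bigoplus_\la\Weyl{\la}^*\otimes\Weyl{\la}(\C^N)$ as a module
for $\GL(E)\times\GL_N$. Taking highest weight vectors in the second factor
gives $R_\la\simeq\Weyl{\la}^*$. So $\la$ is good if and only if $R_\la$
contains a nonzero $H$-invariant polynomial. Clearly
$R_\la R_\mu\subseteq R_{\la+\mu}$, and a product of nonzero invariants is a
nonzero invariant. This gives the semigroup property:
\begin{equation}\label{eq:sum}
\text{$\la$ and $\mu$ are good}\ \Longrightarrow\ \text{$\la+\mu$ is good.}
\end{equation}

\subsection{Duality}

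The highest weight of $\Weyl{\la}^*$ is $(-\la_N,\ldots,-\la_1)$. Hence
$\Weyl{m\times k}^*\otimes\det^k\simeq\Weyl{(N-m)\times k}$ for $0\le m\le N$.
The character $\det$ of $\GL(E)$ is trivial on $H$, so
\begin{equation}\label{eq:dual}
\text{$m\times k$ is good}\ \Longleftrightarrow\
\text{$(N-m)\times k$ is good.}
\end{equation}

\section{Main results}

Let $\ud_m=(\frac1m,\ldots,\frac1m)$ be the uniform distribution on $m$ points.

\begin{theorem}[B\"urgisser, Christandl, Ikenmeyer]\label{th:main}
Let $d\ge1$.

{\bf (1)} If $r_1\ge\cdots\ge r_{d^2}\ge0$ are real numbers with sum one, then
$(r,\ud_d,\ud_d)$ lies in the closure of $\Kron(d^2,d,d)$.

{\bf (2)} There is an integer $k\ge1$, depending only on $d$, such that
$g_{k\la,k\rect,k\rect}\ne0$ for all $\ell\ge1$ and all
$\la\vdash_{d^2}\ell d$, where $\rect=d\times\ell$.
\end{theorem}

In~\cite{BCI} the factor $k$ may depend on $\la$. The two formulations are
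equivalent by~\eqref{eq:sum}, and our proof gives the uniform one directly.
We make no claim about the size of $k$, and we do not treat the separate
approximate statement \cite[Theorem~2]{BCI}.

One more multiplication of highest weight vectors gives the symmetric version,
which in~\cite{BCI} follows from Lemma~3 of that paper.

\begin{corollary}\label{co:sym}
With $k$ as in Theorem~\ref{th:main}, we have $sg^{2k\la}_{2k\rect}\ne0$ for
all $\ell\ge1$ and all $\la\vdash_{d^2}\ell d$.
\end{corollary}

\section{Connection to geometric complexity theory}\label{se:gct}

Mulmuley and Sohoni~\cite{GCT1,GCT2} proposed to separate the permanent from
the determinant by a representation that occurs in the coordinate ring of the
orbit closure of a padded permanent but not in that of the $d\times d$
determinant. The multiplicity of the type $\la\vdash_{d^2}\ell d$ in the latter
ring is at most $sg^\la_\rect$, see~\cite{BLMW}, which led to a search for
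zeros of this coefficient. By Corollary~\ref{co:sym}, no such zero persists
along a whole ray $\la,2\la,3\la,\ldots$. Our proof shows how little of the
structure of the determinant is responsible for this: apart from a few column
lengths, only the semisimplicity and the dimension of $H$ matter.
Later work showed that neither vanishing rectangular Kronecker
coefficients~\cite{IP} nor, more generally, such occurrence
obstructions~\cite{BIP} can yield superpolynomial lower bounds for the
permanent.

\section{Proofs}

\subsection{Proof of Theorem~\ref{th:main}}

Both parts follow from the case of rectangles.

\begin{proposition}\label{pr:rect}
For every $0\le m\le N$ there is an integer $k_m\ge1$ such that $m\times k_m$
is good.
\end{proposition}

Indeed, let $k$ be the least common multiple of $k_1,\ldots,k_N$, and let
$\la\vdash_N\ell d$. With $\la_{N+1}:=0$ we have
\[
k\la=\sum_{m=1}^N(\la_m-\la_{m+1})\,\frac{k}{k_m}\cdot(m\times k_m).
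\]
So $k\la$ is good by~\eqref{eq:sum}, and $g_{k\la,k\rect,k\rect}\ne0$
by~\eqref{eq:kron}. This is part~(2).

If the vector $r$ in part~(1) is rational, choose $\ell\ge1$ such that
$\la:=\ell d\,r$ is integral. By part~(2), the triple
$(r,\ud_d,\ud_d)=\frac1{k\ell d}(k\la,k\rect,k\rect)$ lies in
$\Kron(d^2,d,d)$. An arbitrary $r$ is a convex combination of
$\ud_1,\ldots,\ud_N$, padded with zeros, and hence a limit of rational ones.
This gives part~(1).

For Proposition~\ref{pr:rect} we need one lemma.

\begin{lemma}\label{le:dim}
Let $G$ be a product of special linear groups, with a rational representation
on $\C^n$. If $n>\dim G$, then there is a nonconstant $G$-invariant polynomial
on $\C^n$.
\end{lemma}

\begin{proof}
The $2n$ coordinates of $x$ and $gx$ are regular functions of $(g,x)$ on the
irreducible variety $G\times\C^n$, whose dimension is less than $2n$. So they
are algebraically dependent: there is a nonzero polynomial $P(x,y)$ with
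\begin{equation}\label{eq:rel}
P(x,gx)=0\qquad\text{for all $g\in G$ and $x\in\C^n$.}
\end{equation}
Write $P=\sum_{i=1}^s c_i(x)\,y^{a_i}$ with distinct monomials $y^{a_i}$ and
nonzero polynomials~$c_i$, and choose $P$ with $s$ minimal. Since
$\C[G\times\C^n]$ is a domain, we may cancel common factors and assume
$\gcd(c_1,\ldots,c_s)=1$. Some $c_j$ is nonconstant, for otherwise $g=1$
in~\eqref{eq:rel} would give $P=0$. We show that $c_j$ is invariant.

Let $h\in G$. The polynomial $P(hx,y)$ also satisfies~\eqref{eq:rel}, because
$gx=(gh^{-1})hx$. Hence so does
\[
c_j(x)\,P(hx,y)-c_j(hx)\,P(x,y).
\]
Here the monomial $y^{a_j}$ cancels, so this polynomial is zero by the
minimality of~$s$. Thus $c_j(x)$ divides $c_j(hx)\,c_i(x)$ for every $i$, and
therefore it divides $c_j(hx)$. These two polynomials have the same degree, so
$c_j(hx)=\chi(h)\,c_j(x)$ with a scalar $\chi(h)\ne0$. The map
$\chi\colon G\to\C^\times$ is a homomorphism. It is trivial because $G$ equals
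its commutator subgroup.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:rect}]
The case $m=0$ is trivial, so by~\eqref{eq:dual} we may assume
$1\le m\le N/2$. Let $G:=\SL_m\times H$ act on $E^m$, with $b\in\SL_m$ sending
$A$ to $Ab^{-1}$. We claim that there is a nonconstant $G$-invariant
polynomial $F$ on $E^m$.

For $m=1$ take $F=\det A_1$.

For $m=2$ we have $d\ge2$, and we take the discriminant of the binary form
$\det(t_1A_1+t_2A_2)$. The group $H$ fixes this form, and $\SL_2$ acts on it by
substitutions of determinant one, which preserve the discriminant. The
polynomial $F$ vanishes at $0$. It does not vanish at $A_1=I$,
$A_2=\mathrm{diag}(1,\ldots,d)$, where the form $\prod_{j=1}^d(t_1+jt_2)$ has
no repeated factor.

For $m\ge3$ we have $d\ge3$, so $N-m\ge N/2>4$. Hence
\begin{align*}
\dim E^m-\dim G&=mN-(m^2-1)-2(N-1)\\
&=(m-2)(N-m-2)-1\ >\ 0,
\end{align*}
and Lemma~\ref{le:dim} provides $F$. This proves the claim.

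Passing to a homogeneous component, we may assume that $F$ is homogeneous of
degree $e\ge1$. As $\SL_m$ contains $\zeta I$ for a primitive $m$th root of
unity $\zeta$, we have $e=mk_m$ for an integer $k_m\ge1$. Every $b\in\GL_m$ is
a scalar multiple of an element of $\SL_m$, so
\[
F(Ab)=(\det b)^{k_m}F(A)\qquad\text{for all $b\in\GL_m$.}
\]
Now regard $F$ as a function on $E^N$ that depends only on $A_1,\ldots,A_m$.
An upper triangular $b\in\GL_N$ acts on these $m$ matrices through its upper
left $m\times m$ block, and therefore multiplies $F$ by
$(b_{11}\cdots b_{mm})^{k_m}$. Thus $F$ is a nonzero $H$-invariant in
$R_{m\times k_m}$, and $m\times k_m$ is good.
\end{proof}

\subsection{Proof of Corollary~\ref{co:sym}}

Let $\tilde H\subseteq\GL(E)$ be the reductive group generated by the image of
$H$ and the transposition $\tau\colon X\mapsto X^T$, which normalizes that
image. Put $n:=2k\ell d$. By Schur--Weyl duality, the $H$-invariants in
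$E^{\otimes n}=(\C^d)^{\otimes n}\otimes(\C^d)^{\otimes n}$ form the
$\SG_n$-module $\Specht{2k\rect}\otimes\Specht{2k\rect}$, and $\tau$ exchanges
the two factors. Taking $\tilde H$-invariants in
$E^{\otimes n}\simeq\bigoplus_{\mu\vdash_N n}\Specht{\mu}\otimes\Weyl{\mu}$
therefore gives
\[
\Sym^2(\Specht{2k\rect})\simeq
\bigoplus_{\mu\vdash_N n}\Specht{\mu}\otimes\Weyl{\mu}^{\tilde H},
\]
so that
$sg^{2k\la}_{2k\rect}=\dim\Weyl{2k\la}^{\tilde H}=\dim R_{2k\la}^{\tilde H}$.
By Theorem~\ref{th:main} there is a nonzero $F\in R_{k\la}^H$. Then $\tau F$
also lies in $R_{k\la}^H$, and $F\cdot\tau F$ is a nonzero element of
$R_{2k\la}^{\tilde H}$. \hfill$\Box$

\end{document}
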